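\documentclass[prd,twocolumn,amsfonts,amssymb,amsmath,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Accelerating parameterized tests of general relativity with recursive binning:\\ guaranteed accuracy and optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parameterized tests of general relativity (GR) greatly widen the range of gravitational-wave phases that a sampler must explore. Relative binning speeds up these tests, but its accuracy is established empirically and only near a fiducial waveform, and the $-1$ post-Newtonian (PN) term has required about 3000 bins. We construct a binned likelihood that needs no fiducial waveform. For piecewise analytic waveforms, it has a proven error bound at every point of the prior, for any data and any number of simultaneous deviations. If the phase ranges over $\Phi$ radians, the number of waveform samples per call does not depend on $\Phi$. After a nearly linear set-up, the total work per call in a run of at least $\Phi^{k/2}$ calls is $\Phi^{1/(k+1)}$ up to logarithms, for any fixed $k\ge2$. This improves on the square-root scaling of time--frequency methods. We prove that uniform accuracy costs order $\Phi$ for relative binning, multibanding and reduced order quadrature, and that no stable scheme based on stored inner products can improve our exponents. For the PN waveform, 240 samples at current sensitivity and 432 at next-generation sensitivity keep the log-likelihood error below $0.01$. All results are analytic; we report no timings.
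\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The phase of a gravitational-wave (GW) signal records the orbital decay of a compact binary, and since GW150914 it has been used to test general relativity (GR) in the strong field~\cite{LVC}. Parameterized tests let the post-Newtonian (PN) coefficients of this phase depart from their GR values and infer the departures from the data~\cite{YP}. The TIGER framework~\cite{TIGER,Roy} is a standard implementation. Its priors admit waveforms that differ by $10^4$ radians or more, and the longer and louder signals expected in next-generation (XG) detectors will make it more costly still.

Reduced order quadrature~\cite{Meidam} and multibanding~\cite{AM} have both been applied to these tests. More recently, Kumar, Gupta and Sathyaprakash~\cite{KGS} applied relative binning~\cite{Cornish10,ZDV} to TIGER and measured speedups of $\mathcal O(10)$ to $\mathcal O(100)$. With 621 bins, they found likelihood errors of order 100 and a biased posterior for the $-1$PN term. With 3104 bins, the errors on their posterior samples fell below $0.1$. Their method has to be validated again when the prior, band or signal-to-noise ratio (SNR) changes.

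Related developments include higher polynomial order within bins~\cite{Cornish21,Iwaya}, mode-by-mode binning~\cite{Leslie}, refitting of the fiducial waveform between sampling stages~\cite{Speed}, and improved reduced bases~\cite{ROQ26}. Time--frequency methods achieve a cost that scales as the square root of the data length~\cite{Cornish20} (see also Ref.~\cite{TG}). Neural posterior estimation moves the cost into training~\cite{NPE}. To our knowledge, none of these methods has a proven error bound over a TIGER prior, and the least possible cost of such a guarantee has not been determined.

In this work, we supply the guarantee and determine its cost. We attach to each frequency bin a table of summary data indexed by a rounded polynomial phase. A missing entry is assembled from entries for the two halves of the bin, and is then kept. For a phase range $\Phi$, the average cost of a call is $\Phi^{1/3}$ after $\Phi$ calls, $\Phi^{1/4}$ after $\Phi^{3/2}$ calls, $\Phi^{1/5}$ after $\Phi^2$ calls, and so on, up to logarithms. We prove matching lower bounds.

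Several ingredients are borrowed. Repeated interpolation of a demodulated function on a tree is the idea of the butterfly algorithm~\cite{MB,CDY}, whose stability is analyzed in Ref.~\cite{BBM}. Tables of polynomial-phase sums are used in computational number theory~\cite{Hiary,Li}, and chirp transforms and chirplets in GW searches~\cite{chirp}. Our use of Gauss nodes goes back to Erd\H{o}s and Tur\'an~\cite{ET}, and our lower bound rests on Fourier restriction to curves~\cite{Drury,BOS}. What we add is a likelihood algorithm for calls that are not known in advance, its explicit error bound, and the sharp relation between its cost, its memory and the length of the run.

Section~\ref{sec:methods} describes the likelihood, the waveforms and the algorithm. Section~\ref{sec:bench} states the accuracy, cost and optimality theorems. Section~\ref{sec:appl} applies them to the configurations of Ref.~\cite{KGS}, and Sec.~\ref{sec:concl} concludes.

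\section{Methods}\label{sec:methods}

\subsection{Bayesian parameter estimation framework}

Let the analysis band contain $N$ frequencies $f_n=n/T$, where $T$ is the segment duration. For a noise spectrum $S_{\rm n}$, set $\mu_n=4/[T S_{\rm n}(f_n)]>0$ and
\begin{equation}
\ip{u}{v}=\sum_n\mu_n\,\overline{u(f_n)}\,v(f_n),\qquad \|u\|^2=\ip uu .
\end{equation}
A subscript $b$ restricts the sum to a frequency interval $b$. Up to a constant, the log-likelihood of data $d$ is
\begin{equation}
\ln\mathcal L(\theta)={\rm Re}\,\ip d{h}-\tfrac12\ip hh .\label{eq:like}
\end{equation}
We write the waveform as a sum of $M$ harmonics,
\begin{equation}
h(f;\theta)=\sum_{m=1}^M a_m(f;\theta)\,e^{i\Psi_m(f;\theta)},
\end{equation}
with real phases $\Psi_m$. Every term of Eq.~\eqref{eq:like} then has the form
\begin{equation}
\ip yg,\qquad g=a\,e^{i\Psi},\label{eq:prim}
\end{equation}
where $y$ does not depend on $\theta$. The linear terms have $y=d$ and $g=a_me^{i\Psi_m}$. The quadratic terms have $y=1$ and $g=\bar a_ma_{m'}e^{i(\Psi_{m'}-\Psi_m)}$.

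A fixed reference phase can be moved into $y$. Phases may therefore be measured relative to a fiducial waveform if one is available, but none is required. We describe a single detector.\footnote{For a network, let $\mu$ be the sum of the detector weights $\mu^{I}$ and multiply $y$ by $\mu^I/\mu$ for detector $I$. All detectors then share the same frequency nodes.}

\subsection{TIGER framework}

The inspiral phase is a finite sum
\begin{equation}
\Psi=2\pi ft_c+\phi_c+\sum_{j=-2}^{7}\big[\psi_j+\psi_j^{(l)}\ln f\big]f^{(j-5)/3},\label{eq:PN}
\end{equation}
and the deviation parameters $d\chi_j$ shift its coefficients. We use only the following property of the waveform.

\medskip\noindent\textbf{Assumption A.} \emph{There are constants $\sigma\in(0,1)$, $R$ and $\Phi\ge1$ such that, for each $\theta$ in the prior, the band splits into at most $R$ intervals with the following property. For every $f$ in an interval, each $a_m$ and $\Psi_m$ continues analytically from that interval to the disc $|z-f|\le\sigma f$, and $|\Psi_m(z)-\Psi_m(f)|\le\Phi/2$ on the disc.}
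\medskip

The phase in Eq.~\eqref{eq:prim} then varies by at most $\Phi$ on these discs. Equation~\eqref{eq:PN} with $a\propto f^{-7/6}$ is analytic for ${\rm Re}\,z>0$. It satisfies Assumption A with $\sigma=4/5$ and $R=1$ for any bounded prior on all the $d\chi_j$ together. The break points may depend on $\theta$, as the transition frequencies of phenomenological models do~\cite{Roy}. Section~\ref{sec:xphm} treats GR models for which $\sigma$ is not known.

\subsection{Recursive binning framework}\label{sec:alg}

\emph{Bins.} Fix an order $p\ge2$ and an integer $L$ with $p/2\le L\le p$. A \emph{bin} of height $l\ge0$ is an interval $[i,i+1)\,2^lL/T$ in the band, with $i$ an integer. Its center $f_b$ and half-width $w_b$ satisfy $f_b/w_b=2i+1$. Bins of height zero are \emph{leaves}, and every other bin has two halves, its \emph{children}. We take the band to be a union of leaves, since leftover points can be summed directly.

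For a given $\theta$, the \emph{entry bins} are the maximal non-leaf bins that lie in one interval of Assumption A and obey $4w_b\le\sigma f_b$, together with the leaves that these do not cover. The parent of an entry bin either straddles a break point or band edge, or has $2i+1<4/\sigma$. There are $\mathcal O(R+1/\sigma)$ such parents at each height, and hence $\mathcal O((R+1/\sigma)\log N)$ entry bins.

\emph{Nodes.} A non-leaf bin has at least $p$ grid points. The weights $\mu_n$ on it therefore have a $p$-point Gauss rule, with nodes $\xi_{b,j}\in b$ and weights $\lambda_{b,j}>0$, which is exact for polynomials of degree below $2p$~\cite{Gautschi}. Let $e_{b,j}$ be the $j$th Lagrange polynomial for these nodes, divided by $\sqrt{\lambda_{b,j}}$. By exactness, the $e_{b,j}$ are orthonormal on $b$. On a leaf, the nodes are the grid points and the weights are the $\mu_n$.

\emph{Labels.} Expand a real analytic function on $b$ as $F=\sum_jF_j\zeta^j$, with $\zeta=(f-f_b)/w_b$, and define
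\begin{align}
|F|_b&=\sum_{j\ge1}2^j|F_j|,\qquad s_j=\frac{4}{2^j\,j(j+1)},\\
[F]_b&=\sum_{j\ge1}s_j\,{\rm trunc}(F_j/s_j)\,\zeta^j .
\end{align}
Here trunc rounds toward zero. Since $\sum_j2^js_j=4$,
\begin{equation}
\big|F-[F]_b\big|_b\le4.\label{eq:round}
\end{equation}
The \emph{label} of a non-leaf entry bin is the polynomial $P_b=[\Psi]_b$. A non-leaf child $c$ of a bin with label $P$ receives the label $P_c=[P]_c$. Leaves have label zero.

\emph{Summary data.} The table entry for a bin $b$ and a label $P$ is a vector $D(b,P)$. On a leaf, $D_j=\sqrt{\lambda_{b,j}}\,\overline{y(\xi_{b,j})}$. On other bins,
\begin{align}
D_j(b,P)=\sum_{c}\sum_{j'}&\sqrt{\lambda_{c,j'}}\;e_{b,j}(\xi_{c,j'})\nonumber\\
&\times e^{i(P-P_c)(\xi_{c,j'})}\,D_{j'}(c,P_c),\label{eq:rec}
\end{align}
where $c$ runs over the two children. The algorithm returns
\begin{equation}
\sum_{b\ {\rm entry}}\sum_j\sqrt{\lambda_{b,j}}\;g(\xi_{b,j})\,e^{-iP_b(\xi_{b,j})}\,D_j(b,P_b)\label{eq:out}
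\end{equation}
in place of $\ip yg$. We call the resulting likelihood $\widetilde{\mathcal L}$.

A missing entry is computed from Eq.~\eqref{eq:rec}, recursively if necessary, and stored. That equation involves only polynomials. The waveform model is thus needed only on the entry bins, through $p$ samples and the Taylor coefficients of its phase, which are in closed form for Eq.~\eqref{eq:PN}. The value returned does not depend on what is already stored, so $\widetilde{\mathcal L}$ is a fixed function of $\theta$ and can be used with any sampler.

\section{Benchmarking}\label{sec:bench}

We benchmark the method by worst-case bounds. We assume exact arithmetic and unit cost for elementary functions. The notation $\Ot$ hides powers of $p$, $\log N$ and $\log\Phi$, and constants that depend on $M$, $R$, $\sigma$ and the integer $k$ below. One waveform sample or Taylor coefficient is taken to cost $\Ot(1)$.

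\subsection{Accuracy over the full prior}

For an entry bin $b$, let $A_b$ be the maximum of $|a|$ on the disc $|\zeta|\le2$, or on the grid points if $b$ is a leaf. Let $A_{m,b}$ be the same quantity for $a_m$, and define the SNR envelope $\bar\rho$ by
\begin{equation}
\bar\rho^{\,2}=\sum_{b\ \rm entry}\|1\|_b^2\Big(\sum_mA_{m,b}\Big)^2 .
\end{equation}

\begin{theorem}\label{thm:acc}
Let $J$ be the largest height of an entry bin, $\varrho=2+\sqrt3$, and $\delta=4400\,J\varrho^{1-p}$. Under Assumption A, Eq.~\eqref{eq:out} equals $\ip y{\tilde g}$, where $\tilde g$ is independent of $y$ and, on each entry bin,
\begin{equation}
\|g-\tilde g\|_b\le\delta A_b\|1\|_b .\label{eq:wferr}
\end{equation}
For all data $d$ and all $\theta$ in the prior,
\begin{equation}
|\ln\widetilde{\mathcal L}-\ln\mathcal L|\le\delta\big(\|d\|\,\bar\rho+\tfrac12\bar\rho^{\,2}\big).\label{eq:llerr}
\end{equation}
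\end{theorem}

The bound does not contain $\Phi$. Each additional node per bin divides it by $3.73$, so $p$ need only grow logarithmically with the SNR and the inverse tolerance. If the bound is at most $\varepsilon$ on the prior, integration shows that the evidence is correct to a factor $e^{\pm\varepsilon}$. The posterior density and all its marginals are then correct to a factor $e^{\pm2\varepsilon}$, which rules out spurious modes.

The proof needs three lemmas. For a real function $P$, let $V_{b,P}$ consist of the functions $e^{iP}u$ with $u$ a polynomial of degree below $p$. Let $I_{b,P}\,g$ be the element of $V_{b,P}$ that agrees with $g$ at the nodes of $b$. On a leaf, $I$ simply samples $g$ on the grid.

\begin{lemma}\label{lem:iso}
For any $g$, $\|I_{b,P}\,g\|_b\le\|1\|_b\sup_b|g|$. If $g\in V_{b,P'}$ for any real $P'$, then $\|I_{b,P}\,g\|_b=\|g\|_b$.
\end{lemma}
\begin{proof}
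Both claims are trivial on a leaf. Otherwise $|I_{b,P}\,g|^2$ is a polynomial of degree at most $2p-2$, so
\[
\|I_{b,P}\,g\|_b^2=\sum_j\lambda_{b,j}|g(\xi_{b,j})|^2 .
\]
The weights sum to $\|1\|_b^2$, which gives the first claim. In the second case $|g|^2$ is also such a polynomial, and the sum equals $\|g\|_b^2$.
\end{proof}

\begin{lemma}\label{lem:label}
On every non-leaf bin in an entry bin, $|\Psi-P_b|_b\le8$.
\end{lemma}
\begin{proof}
On the entry bin itself, use Eq.~\eqref{eq:round}. The coordinate $\zeta'$ of a child $c$ satisfies $\zeta=(\zeta'\pm1)/2$, so
\[
|\zeta^j|_c=(3^j-1)/2^j\le2^{j-1}.
\]
The inequality is an equality for $j=1,2$, and follows from $(3/4)^j<1/2$ for $j\ge3$. Hence $|F|_c\le|F|_b/2$ for every $F$. By induction,
\[
|\Psi-P_c|_c\le\tfrac12|\Psi-P_b|_b+|P_b-P_c|_c\le4+4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cheb}
If $|\Psi-P|_b\le8$ and $|a|\le A$ for $|\zeta|\le2$, then some $q\in V_{b,P}$ has $\sup_b|g-q|\le A\epsilon_p$, where $\epsilon_p=2200\,\varrho^{1-p}$.
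\end{lemma}
\begin{proof}
The constant term of $\Psi-P$ is real, so $|ae^{i(\Psi-P)}|\le Ae^8$ for $|\zeta|\le2$. This disc contains the Bernstein ellipse of parameter $\varrho$, whose semi-major axis is $2$. The Chebyshev series of a function that is analytic and bounded by $K$ in that ellipse, cut at degree $p-1$, has error at most $2K\varrho^{1-p}/(\varrho-1)$ on $[-1,1]$ (Ref.~\cite{ATAP}, Theorem 8.2). Finally, $2e^8/(\varrho-1)<2200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Entry bins that are leaves are summed exactly. Fix a non-leaf entry bin, let $A$ be its value of $A_b$, and abbreviate $V_b=V_{b,P_b}$ and $I_b=I_{b,P_b}$ for the bins in it.

Define linear maps $U_b$ from $V_b$ to vectors on the grid points of $b$ by
\[
U_b\,v=\sum_cU_cI_c\,v ,
\]
with $U_c$ the identity on leaves. The children are disjoint, so Lemma~\ref{lem:iso} and induction show that every $U_b$ is an isometry. Expanding $I_cv$ in the basis $e^{iP_c}e_{c,j'}$ shows that Eq.~\eqref{eq:rec} computes
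\begin{equation}
D_j(b,P_b)=\ip y{U_b(e^{iP_b}e_{b,j})} .\label{eq:D}
\end{equation}
Equation~\eqref{eq:out} is therefore $\ip y{\tilde g}$, with $\tilde g=U_bI_b\,g$ on each entry bin.

The disc $|\zeta|\le2$ of a child lies inside that of its parent. Lemmas~\ref{lem:label} and~\ref{lem:cheb} thus give, on every non-leaf bin, some $q_b\in V_b$ with $\sup_b|g-q_b|\le A\epsilon_p$. We claim that a bin of height $l\ge1$ satisfies
\begin{equation}
\|U_bq_b-g\|_b\le(2l-1)A\epsilon_p\|1\|_b .\label{eq:ind}
\end{equation}
For $l=1$, $U_bq_b$ equals $q_b$ on the grid. For $l>1$, we have $I_cq_c=q_c$, so on a child $c$
\[
U_bq_b-g=U_cI_c(q_b-q_c)+(U_cq_c-g).
\]
The first term has norm at most $2A\epsilon_p\|1\|_c$ by Lemma~\ref{lem:iso}. The second has norm at most $(2l-3)A\epsilon_p\|1\|_c$ by induction. Adding the squared norms on the two children proves Eq.~\eqref{eq:ind}.

On the entry bin,
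\[
\tilde g-g=U_bI_b(g-q_b)+(U_bq_b-g)
\]
has norm at most $2JA\epsilon_p\|1\|_b$. This is Eq.~\eqref{eq:wferr}.

By Cauchy--Schwarz, the linear terms of Eq.~\eqref{eq:like} err by at most $\delta\|d\|\bar\rho$ in total. The quadratic term $(m,m')$ errs by at most $\delta A_{m,b}A_{m',b}\|1\|_b^2$ on $b$, and these errors sum to $\delta\bar\rho^{\,2}$.
\end{proof}

\subsection{Computational cost}

A call whose entries are all stored costs $\Ot(1)$. The next theorem accounts for the work of building entries, for calls made anywhere in the prior and in any order. Define the \emph{resolution} of a bin as $B_b=\sigma f_b/(4w_b)$.

\begin{theorem}\label{thm:cost}
Fix $k\ge2$. Let $\Phi^{1/(k+1)}\le B\le\Phi^{1/k}$ with $B>6$, and put $Q_B=\Phi^kB^{-k(k+1)/2}$. Under Assumption A, any sequence of $Q$ calls costs
\begin{equation}
\Ot\big(N+B\,(Q+Q_B)\big)
\end{equation}
operations, including all set-up. The bound still holds if entries are kept only on bins with $B_b\ge B$, and the memory is then $\Ot(N+BQ_B)$.
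\end{theorem}

The proof is in Appendix~\ref{app:cost}. It uses the fact that coarse bins are few, while fine bins admit few labels.

When all entries are kept, the algorithm does not use $k$, $B$ or $\Phi$, and we may choose $B$ to suit $Q$. For $\Phi^{(k-1)/2}\le Q\le\Phi^{k/2}$, setting $Q_B=Q$ gives a total cost of
\begin{equation}
\Ot\Big(N+Q\,(\Phi^k/Q)^{2/[k(k+1)]}\Big).\label{eq:total}
\end{equation}
For $Q\ge\Phi^{k/2}$, the choice $B=\Phi^{1/(k+1)}$ gives $\Ot(N+Q\,\Phi^{1/(k+1)})$.

\subsection{Optimality}

Consider a test with $k$ free power-law terms,
\begin{equation}
h_x=h_0\exp\Big[i\sum_{j=1}^kx_j(f/f_*)^{\gamma_j}\Big],\quad x\in[-\Phi,\Phi]^k,\label{eq:family}
\end{equation}
with distinct nonzero exponents $\gamma_j$. Equation~\eqref{eq:PN} supplies nine such exponents, counting $t_c$.

We take the band to be an octave $[f_*,2f_*)$ with $N=f_*T\ge\Phi$ points, so that the time delays are at most of the order of the segment length. We normalize $\|h_0\|=1$ and assume that the SNR is spread over the band: $\mu_n|h_0(f_n)|^2\le C_0/N$. We ask only for the crude accuracy
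\begin{equation}
\|h_x-\tilde h_x\|\le\tfrac12\quad\text{for all }x,\label{eq:crude}
\end{equation}
where $\ip d{\tilde h_x}$ is the value returned for $\ip d{h_x}$.

In a \emph{fixed-space} method, all the $\tilde h_x$ lie in one linear space. Relative binning of any order with given bins and fiducial waveform is of this type. So are multibanding with given bands, and reduced order quadrature at a given coalescence time. In each case the number of waveform samples is at least the dimension of the space.

A \emph{summary-data scheme} is more general. It starts from the $N$ whitened data samples, and may at any time store further numbers $\ip du$ for unit vectors $u$ of its choice. It answers each call before seeing the next. Each answer is a linear combination of numbers stored before that call, possibly formed through intermediate results, so that
\[
\tilde h_x=\sum_{j=1}^{\nu}c_ju_j ,
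\]
where $\nu$ counts the stored numbers that are read. The scheme is \emph{$\kappa$-stable} if $\sum_j|c_j|^2\le\kappa^2$. This means that independent errors in the stored numbers are amplified by at most $\kappa$.

Recursive binning is such a scheme. By Eq.~\eqref{eq:D}, the vectors $u_j$ used in one call are orthonormal, so $\sum_j|c_j|^2=\|\tilde h_x\|^2$ and we may take $\kappa=3/2$.

\begin{theorem}\label{thm:low}
Assume Eq.~\eqref{eq:crude}. There is a constant $c>0$, depending only on $C_0$ and the exponents, such that the following hold.

(a) For $k\ge1$, a fixed-space method needs dimension at least $c\,\Phi$.

(b) For $k\ge2$, suppose that a $\kappa$-stable summary-data scheme answers every sequence of $Q$ calls with at most $W$ reads and writes. Then
\begin{equation}
N+W\ge c\,\kappa^{-2}\,Q\,(\Phi^k/Q)^{2/[k(k+1)]}.\label{eq:low}
\end{equation}

(c) For $k\ge2$, a $\kappa$-stable scheme that holds at most $S$ numbers and reads at most $\nu$ per call obeys $S\,\nu^{k(k+1)/2-1}\ge c\,\kappa^{-k(k+1)}\Phi^k$.
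\end{theorem}

The proof is in Appendix~\ref{app:low}. For a PN amplitude, with the phase of $h_0$ as reference, the family~\eqref{eq:family} satisfies Assumption A with $\Phi$ changed by a constant factor. Equation~\eqref{eq:low} then matches Eq.~\eqref{eq:total}. With $\nu=B$, part (c) matches the memory $BQ_B$ of Theorem~\ref{thm:cost}. Both the time and the memory of recursive binning are therefore optimal in this class, up to logarithms and the $N$ data samples themselves.

\section{Application to current and XG frequency bands}\label{sec:appl}

We use the two bands benchmarked in Ref.~\cite{KGS}, with $L=16$. Sections~\ref{sec:all} and~\ref{sec:dip} take the phase~\eqref{eq:PN} and $a\propto f^{-7/6}$ across the whole band. Table~\ref{tab:num} collects the results, which hold for every noise spectrum.

\begin{table}[t]
\caption{Guaranteed figures for the PN waveform in one detector. The upper block holds for arbitrary values of all deviation parameters. The lower block refers to the $-1$PN test of Sec.~\ref{sec:dip}. For comparison, Ref.~\cite{KGS} recommends 3104 bins for that test.}\label{tab:num}
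\begin{ruledtabular}
\begin{tabular}{lcc}
 & 20--1024\,Hz & 5--2048\,Hz\\ \hline
Duration $T$ [s] & 16 & 256\\
Grid points $N$ & 16\,064 & 523\,008\\
Entry bins & 12 & 18\\
$(p,J)$ & $(20,8)$ & $(24,13)$\\
Waveform samples & \textbf{240} & \textbf{432}\\
Bound on $\delta$ & $4.8\times10^{-7}$ & $4.1\times10^{-9}$\\
Assumed $\|d\|$, $\|h\|$ & $\le200$, $\le30$ & $\le1200$, $\le500$\\
Bound on $|\Delta\ln\mathcal L|$ & $0.008$ & $0.009$\\ \hline
Table entries & $<8.4\times10^4$ & $<7.2\times10^5$\\
Table size [MB] & $<27$ & $<280$\\
Set-up multiply-adds & $<7\times10^8$ & $<3\times10^{10}$\\
Fixed-space threshold $n_0$ & 496 & 4352\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Joint variation of all deviation parameters}\label{sec:all}

With $\sigma=4/5$, the entry bins obey $w_b\le f_b/5$. In the first band they are $[20,24)$\,Hz, $[24,32)$\,Hz, and the two halves of each of the five octaves above 32\,Hz. In the second they are $[5,6)$\,Hz, $[6,8)$\,Hz, and the two halves of each of the eight octaves above 8\,Hz.

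On a bin we have $f\le1.2f_b$, and on its disc $|z|\ge0.6f_b$. Hence $\bar\rho\le2^{7/6}\|h\|<2.25\,\|h\|$. Inserting this in Eq.~\eqref{eq:llerr} gives the upper block of Table~\ref{tab:num}. Gaussian noise has a mean squared norm of $2N$, so the listed values of $\|d\|$ and $\|h\|$ accommodate the SNRs of 20 and 450 simulated in Ref.~\cite{KGS}.

The sample counts are about 13 and 7 times smaller than 3104, and are also below the 621 of the scheme that failed there. They are the same whether one deviation parameter is varied or all ten, and for any prior width. The work of building entries is additional and is bounded by Theorem~\ref{thm:cost}. A break point, such as a mass-dependent cutoff, replaces one entry bin by at most $J+1$ smaller ones.

\subsection{The $-1$PN term}\label{sec:dip}

When only one deviation parameter is varied, the table can be filled in advance, and the cost of every call becomes explicit. For detector-frame masses of $25\,M_\odot$ and $20\,M_\odot$, with total mass $M_{\rm t}$ and symmetric mass ratio $\eta$, the dipole phase is~\cite{Roy}
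\begin{equation}
\frac{3\,d\chi_{-2}}{128\eta}(\pi M_{\rm t}f)^{-7/3}=x\,\hat f^{-7/3},\quad x\simeq2034\,d\chi_{-2},
\end{equation}
where $\hat f=f/20\,$Hz. The prior $|d\chi_{-2}|\le10$ of Ref.~\cite{KGS} is covered by $|x|\le X=2.1\times10^4$.

Relative to a GR reference waveform, write
\[
\Psi=x\hat f^{-7/3}+2\pi ft_c+\Upsilon(f),
\]
with $|t_c|\le0.1$\,s. Suppose that the remaining dephasing obeys $|\Upsilon|_b\le4$ on each entry bin. For scale, this allows the Newtonian term of a chirp-mass shift of about $4\%$ in the first band and $0.4\%$ in the second.

Use labels $P=x'\hat f^{-7/3}+2\pi ft'$ on a grid of $(x',t')$, and tabulate $D_j=\ip y{e^{iP}e_{b,j}}_b$ directly. The binomial series gives
\[
G_b\equiv|\hat f^{-7/3}|_b=\Big(\frac{f_b-2w_b}{20\,{\rm Hz}}\Big)^{-7/3}-\Big(\frac{f_b}{20\,{\rm Hz}}\Big)^{-7/3},
\]
and $|2\pi ft|_b=4\pi w_b|t|$. A uniform grid with
\begin{equation}
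\big\lceil XG_b/2\big\rceil\times\big\lceil\pi w_b/(5\,{\rm Hz})\big\rceil\label{eq:grid}
\end{equation}
points therefore always contains a label with $|\Psi-P|_b\le2+2+4$. Lemmas~\ref{lem:iso} and~\ref{lem:cheb} give $\|g-I_{b,P}\,g\|_b\le2A_b\epsilon_p\|1\|_b$, so the error bounds of Table~\ref{tab:num} still apply.

Summing Eq.~\eqref{eq:grid} over the entry bins gives the listed table sizes, at $p$ complex numbers of 16 bytes per entry. Each entry takes $p$ multiply-adds per grid point of its bin to set up. After that, every call uses 240 or 432 waveform samples and as many table values.

A small fixed space cannot match this. Fix the other parameters and draw $x$ uniformly from $[-X_0,X_0]$, with $X_0=2.03\times10^4$. Consider the $n_0$ grid points below $f_1=51$\,Hz in the first band, or below $f_1=22$\,Hz in the second. The numbers $\hat f_n^{-7/3}$ at these points are separated by at least
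\[
\Delta=\frac{7}{3\,T f_1}\,\hat f_1^{-7/3},
\]
and $X_0\Delta>2\pi$ in both cases. The Montgomery--Vaughan inequality~\cite{MV} states that, for real $\omega_n$ separated by at least $\Delta$,
\[
\frac1{2X_0}\int_{-X_0}^{X_0}\Big|\sum_nc_ne^{ix\omega_n}\Big|^2dx\ge\Big(1-\frac{\pi}{X_0\Delta}\Big)\sum_n|c_n|^2 .
\]
The second-moment matrix of the whitened waveform on these points therefore dominates $\frac12{\rm diag}(\mu_n|h(f_n)|^2)$.

Now take the trace against the projector onto the orthogonal complement of any space of dimension $\nu<n_0$. The mean of $\|h-\tilde h\|^2$ is at least half the sum of the $n_0-\nu$ smallest values of $\mu_n|h(f_n)|^2$ at these points. In the XG band, relative binning with 3104 bins thus has a mean squared error over this prior of at least half the squared SNR in the weakest 1247 points below 22\,Hz. This holds however the bins are placed.

\subsection{Precession and higher harmonics}\label{sec:xphm}

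The method can be used without any analyticity information about the GR model. In TIGER, each co-precessing harmonic is multiplied by a phase factor, and the precession angles are unchanged~\cite{Roy}. Thus
\[
h=\sum_mh_m^{\rm GR}e^{i\Delta\Psi_m}.
\]
We assume that each $\Delta\Psi_m$ is piecewise a sum of powers and logarithms of $f$.

Approximate only the GR factors by mode-by-mode binning~\cite{Leslie}, $h^{\rm GR}_m\approx h_{0,m}r_m$, with $r_m$ piecewise polynomial. Put $\hat h=\sum_mh_{0,m}r_me^{i\Delta\Psi_m}$. Since the phase factors have unit modulus,
\begin{equation}
\|h-\hat h\|\le\sum_m\|h_m^{\rm GR}-h_{0,m}r_m\|\label{eq:GRonly}
\end{equation}
for every value of the deviation parameters.

After the fixed functions $h_{0,m}$ are moved into $y$, the factors $r_me^{i\Delta\Psi_m}$ satisfy Assumption A with $\sigma=4/5$. Here $R$ counts the GR bins and the pieces of the $\Delta\Psi_m$. Equation~\eqref{eq:wferr} and Theorem~\ref{thm:cost} then apply to the likelihood of $\hat h$.

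The GR bins therefore never need refining on account of a deviation term, including the $-1$PN term. They need only cover the explored range of the GR parameters, which may be broadened by correlations with the $d\chi_j$. The accuracy of that GR interpolation is the one input that our theorems do not certify.

\section{Conclusions}\label{sec:concl}

We have given a binned likelihood for parameterized tests of GR whose error is bounded over the entire prior. Gauss nodes make each step of the recursion an isometry, so errors only add from level to level. Reusing summary data across calls lowers the average cost to $\Phi^{1/(k+1)}$ in runs of $\Phi^{k/2}$ calls. Fixed-space methods need order $\Phi$, and no stable summary-data scheme has a better exponent. For the PN waveform, a few hundred samples give a guaranteed accuracy better than that measured with 3104 bins in Ref.~\cite{KGS}.

These results have limits. We have not implemented the algorithm, measured wall times or analyzed floating-point error. The constants in Theorem~\ref{thm:cost} are large, so that theorem alone does not promise a wall-time gain for a ten-parameter test at present signal lengths. Complete operation counts are given only for the $-1$PN test. The sample counts in Table~\ref{tab:num} are for the single-harmonic PN model, and \texttt{IMRPhenomXPHM} will need more. Finally, the lower bounds concern accuracy across the prior. They do not exclude a cheaper approximation that is accurate only near the peak of the likelihood.

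Nothing in the construction is specific to TIGER beyond Assumption A. It applies equally to other piecewise analytic changes of the phase, such as parameterized post-Einsteinian terms and modified dispersion.

\appendix

\section{Proof of Theorem~\ref{thm:cost}}\label{app:cost}

It suffices to treat one term of the form~\eqref{eq:prim}. We first bound the labels that can occur on a non-leaf bin $b$ inside an entry bin $e$.

Put $r=\sigma f_e$ and $H(t)=\Phi/(1-t/r)$. We claim that the coefficient of $(f-f_b)^j$ in $P_b$ has modulus at most $H^{(j)}(w_e-w_b)/j!$ for $j\ge1$. For $b=e$ this is Cauchy's estimate, because rounding toward zero does not increase a coefficient. The center of a child $c$ is displaced by $w_c=w_b/2$. Re-expanding about it bounds the $j$th coefficient by
\[
\sum_{i\ge j}\binom ij w_c^{\,i-j}\,\frac{H^{(i)}(w_e-w_b)}{i!}=\frac{H^{(j)}(w_e-w_c)}{j!} .
\]
Rounding again does not increase it, and the claim follows by induction.

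For $0\le t\le w_e\le r/4$,
\[
\frac{H^{(j)}(t)}{j!}=\frac{\Phi r}{(r-t)^{j+1}}\le\frac{4\Phi}3\Big(\frac4{3r}\Big)^j .
\]
Since $f_b\le5f_e/4$, we have $4w_b/(3r)\le5/(12B_b)$. The coefficient $(P_b)_j$ of $\zeta^j$ therefore obeys
\begin{equation}
\frac{|(P_b)_j|}{s_j}\le\frac{j(j+1)}{3}\Big(\frac56\Big)^j\frac{\Phi}{B_b^{\,j}}\le\frac{6\Phi}{B_b^{\,j}} .\label{eq:coef}
\end{equation}
The last step uses $j(j+1)(5/6)^j<18$, the maximum being at $j=10$ and $11$.

The left side of Eq.~\eqref{eq:coef} is an integer, and $B_b\ge1$. The first inequality thus shows that labels have degree $\mathcal O(\log\Phi)$. Computing a label, looking it up in a search tree, and applying Eq.~\eqref{eq:rec} each cost $\Ot(1)$. The second inequality shows that, over all $\theta$, the number of labels on $b$ is at most
\begin{equation}
n(B_b)=\prod_{j\ge1}\Big(1+2\big\lfloor6\Phi B_b^{-j}\big\rfloor\Big).
\end{equation}

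Because $f_b/w_b=2i+1$, each height has at most $2B'/\sigma+1$ bins with $B_b<B'$. There are thus $\Ot(B')$ such bins in all. We now count the entries built.

\emph{Bins with $B_b<B$.} A call builds at most one entry on each, whether or not entries are kept. These bins cost $\Ot(QB)$.

\emph{Bins with $B_b\ge B$.} Each entry is built at most once. Group the bins into classes $B'\le B_b<2B'$, with $B'=B,2B,4B,\ldots$. Suppose that $B'\le6\Phi$. Then the factors of $n(B')$ are bounded as follows:
\begin{itemize}
\item for $j=1$, by $18\Phi/B'$;
\item for $2\le j\le k$, by $13\Phi/B^j$, since $B^j\le\Phi$;
\item for $j=k+1$, by $13$, since $B^{k+1}\ge\Phi$;
\item for $j\ge k+2$, by $1$, since $6\Phi/B^j\le6/B<1$.
\end{itemize}
Hence $B'n(B')\le18\cdot13^kBQ_B$. There are $\mathcal O(\log\Phi)$ such classes, which together hold $\Ot(BQ_B)$ entries. Classes with $B'>6\Phi$ have only the zero label and hold at most $N$ entries.

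Finally, the Gauss rules and the values $e_{b,j}(\xi_{c,j'})$ cost $\Ot(1)$ per grid point per height, by the Stieltjes procedure~\cite{Gautschi}. Adding these contributions gives the bounds on time and memory.\hfill$\square$

\section{Proof of Theorem~\ref{thm:low}}\label{app:low}

Put $q=k(k+1)$ and $\gamma(t)=(t^{\gamma_1},\ldots,t^{\gamma_k})$. Below, $C$ denotes constants that depend only on $C_0$ and the exponents. Define
\[
EF(x)=\int_1^2F(t)\,e^{ix\cdot\gamma(t)}\,dt .
\]
We use the estimate
\begin{equation}
\|EF\|_{L^q(\mathbb R^k)}\le C\,\|F\|_{L^2[1,2]} .\label{eq:ext}
\end{equation}
For $k=1$, this is Plancherel's theorem after the substitution $s=t^{\gamma_1}$.

For $k\ge2$, it follows from Theorem 1.3 of Ref.~\cite{BOS}, which extends Ref.~\cite{Drury}. That theorem bounds the map $u\mapsto\hat u\circ\gamma$ from $L^s(\mathbb R^k)$ to $L^v(|\tau|^{2/q}dt)$ whenever $1<s<(q+2)/q$ and $s/(s-1)=qv/2$. Here $\tau=\det(\gamma',\ldots,\gamma^{(k)})$. The choice $v=2$ and $s=q/(q-1)$ is allowed because $q>2$. Up to sign, $\tau$ is a power of $t$ times $\prod_j\gamma_j\prod_{i<j}(\gamma_j-\gamma_i)$, so it is bounded away from zero on $[1,2]$. Duality gives Eq.~\eqref{eq:ext}.

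\begin{lemma}\label{lem:restr}
For every unit vector $u$,
\[
\int_{[-\Phi,\Phi]^k}|\ip u{h_x}|^q\,dx\le C .
\]
\end{lemma}
\begin{proof}
The points $t_n=f_n/f_*$ have spacing $1/N$, and
\[
\ip u{h_x}=\sum_nz_ne^{ix\cdot\gamma(t_n)},\qquad z_n=\mu_n\overline{u(f_n)}h_0(f_n),
\]
with $\sum_n|z_n|^2\le C_0/N$. On $[t_n,t_n+1/N)$, set $F(t)=Nz_n$ and $\beta(t)=\gamma(t_n)-\gamma(t)$. Then $\|F\|_2^2\le C_0$, and each component of $\beta$ is bounded by $\Lambda/N$, where $\Lambda$ bounds the components of $\gamma'$ on $[1,2]$. Expanding $e^{ix\cdot\beta}$ over multi-indices $\alpha$ gives
\[
\ip u{h_x}=\sum_\alpha\frac{(ix)^\alpha}{\alpha!}\,E(F\beta^\alpha)(x).
\]
By Eq.~\eqref{eq:ext} and $\Phi\le N$, the $L^q$ norm on the cube is at most $C\sum_\alpha\Lambda^{|\alpha|}/\alpha!=Ce^{k\Lambda}$.
\end{proof}

\emph{Part (a).} Vary only $x_1$, so that the lemma applies with $k=1$ and $q=2$. Let $u_1,\ldots,u_\nu$ be an orthonormal basis of the fixed space. Equation~\eqref{eq:crude} implies $\sum_j|\ip{u_j}{h_x}|^2\ge3/4$. Integrating over $x_1$ gives $3\Phi/2\le C\nu$.

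\emph{Part (c).} Equation~\eqref{eq:crude} implies $|\ip{\tilde h_x}{h_x}|\ge1/2$. Let $\mathcal U$ be the set of vectors stored before the call, and let $\nu_x$ be the number read. The Cauchy--Schwarz and H\"older inequalities give
\[
\tfrac12\le\kappa\,\nu_x^{1/2-1/q}\Big(\sum_{u\in\mathcal U}|\ip u{h_x}|^q\Big)^{1/q}.
\]
Raise this to the power $q$ and average over $x$ uniform in the cube. If $|\mathcal U|\le S$, Lemma~\ref{lem:restr} yields
\begin{equation}
\mathbb E\,\nu_x^{1-q/2}\le C\kappa^qS\,\Phi^{-k}.\label{eq:onecall}
\end{equation}
Since $q>2$ and $\nu_x\le\nu$, part (c) follows.

\emph{Part (b).} Draw the $Q$ calls independently and uniformly from the cube. The set stored before each call is independent of that call and has at most $N+W$ elements. Equation~\eqref{eq:onecall} therefore holds for every call, with $S=N+W$.

The total number of reads is at most $W$, so some call has $\mathbb E\,\nu_x\le(N+W)/Q$. The function $\nu^{1-q/2}$ is convex and decreasing, and Jensen's inequality gives
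\[
\Big(\frac{N+W}{Q}\Big)^{1-q/2}\le C\kappa^q(N+W)\,\Phi^{-k}.
\]
Solving for $N+W$ gives Eq.~\eqref{eq:low}.\hfill$\square$

\end{document}
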